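\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dd}{\overset{d}{=}}
\newcommand{\ee}{\varepsilon}

\title[Classification of discrete-time self-similar processes]
{On the classification of discrete-time self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Shen and Zhang that the scaling function of a discrete-time self-similar process with stationary increments is constant, a power of a $p$-adic norm, or a power function. The theorem is proved in its full form: no moments are assumed, the symmetries need only hold marginally, and the laws of the one-step increments need only be periodic. The single probabilistic tool is the triangle inequality for a metric of convergence in probability. We also give a short proof of the spectral representation in the $p$-adic case.
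\end{abstract}

\maketitle

\section{Introduction}

Self-similar processes with stationary increments, such as fractional Brownian motions and symmetric stable L\'evy processes, are basic models of scale invariance; see \cite{emb} and \cite{sam}. In continuous time, under mild conditions, dilating time by $a$ multiplies such a process in law by a power $a^H$.

When time runs through the non-negative integers, the factor $b(n)$ attached to the dilation by $n$ has more freedom. Shen and Zhang \cite{sz} proved that it is $1$, $|n|_p^H$ or $n^H$, where $H>0$ and $|\cdot|_p$ is the $p$-adic norm. A second-order version is due to Gefferth, Veitch, Maricza, Moln\'ar and Ruzsa \cite{gef}, and the $p$-adic case is studied further in \cite{sza} and \cite{szb}. The list recalls Ostrowski's classification of the absolute values on $\bQ$ \cite{ost}, but $b$ need not be subadditive.

The only earlier proof of the general classification known to us is that of \cite{sz}; our comparisons and statement numbers refer to its arXiv version. It starts from necessary conditions for joint mixability \cite{puc} and derives two inequalities for $b$ by estimating averaged quantiles. For unbounded $b$, three separate arguments then show that $\sup_p\log_p b(p)$ is finite, that it is attained, and that every prime attains it. A fourth argument treats bounded $b$.

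The proof given here uses neither mixability nor quantiles, and it does not invoke Ostrowski's theorem. We apply a bounded subadditive functional directly to the process. The three arguments of the unbounded case become a single division with remainder, performed at a record of $b(n)/n^s$. The bounded case requires only one-step increments.

Several ingredients are borrowed. The split into bounded and unbounded $b$, division with remainder, and the use of coprimality come from the classical proof of Ostrowski's theorem (see \cite{con}), and all three appear in \cite{sz}. Our records are a variant of the extremal primes used there. The functional is a standard one for metrizing convergence in probability, and the examples are known.

Section 2 fixes the definitions. Section 3 proves the classification, and Section 4 shows that every type occurs. Section 5, which is not needed for the classification, gives a short proof of the spectral representation of \cite{sz}.

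\section{Basic settings and notations}

Write $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$, and let $\dd$ denote equality in law. For a prime $p$, we have $|n|_p=p^{-v}$ when $p^v$ is the largest power of $p$ dividing $n$. Throughout, $\mathbf X=\{X_n\}_{n\in\bN_0}$ is a real-valued process with increments $D_n=X_n-X_{n-1}$, $n\in\bN$. We follow the terminology of \cite{sz}.

\begin{definition}
The process $\mathbf X$ is \emph{dt-ss-si} with \emph{scaling function} $b:\bN\to(0,\infty)$ if $\{D_n\}_{n\in\bN}$ is stationary and
\[
\{X_{nm}\}_{m\in\bN_0}\dd\{b(n)X_m\}_{m\in\bN_0},\qquad n\in\bN.
\]
\end{definition}

\begin{definition}\label{d:csi}
Let $\tau\in\bN$. The process $\mathbf X$ is \emph{dt-ss-csi($\tau$)} with scaling function $b:\bN\to(0,\infty)$ if, for each $n\in\bN$ and each $m\in\bN_0$,
\[
X_{nm}\dd b(n)X_m\qquad\text{and}\qquad D_{n+\tau}\dd D_n.
\]
\end{definition}

The second definition involves one-dimensional laws only, and every dt-ss-si process satisfies it. If $X_1=0$ almost surely, then $X_n=0$ almost surely for all $n\in\bN$. We exclude this case and call $\mathbf X$ \emph{non-trivial} if $\bP(X_1\neq0)>0$.

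\section{Classification of dt-ss-csi processes}

Our goal is the following statement, which is Theorem 3.3 of \cite{sz}.

\begin{theorem}\label{t:class}
Let $\mathbf X$ be a non-trivial dt-ss-csi($\tau$) process with scaling function $b$. Then one of the following holds:
\begin{enumerate}
\item[(I)] $b\equiv1$;
\item[(II)] $b(n)=|n|_p^H$ for all $n\in\bN$, for a unique prime $p$ and some $H>0$;
\item[(III)] $b(n)=n^H$ for all $n\in\bN$, for some $H>0$.
\end{enumerate}
Conversely, each of these functions is the scaling function of a non-trivial dt-ss-si process.
\end{theorem}

Fix $\mathbf X$ as in the theorem. For a random variable $Y$ and for $t\geq0$, put
\[
\rho(Y)=\bE\left(\frac{|Y|}{1+|Y|}\right),\qquad \varphi(t)=\rho(tX_1).
\]
The function $x/(1+x)$ is subadditive, bounded and strictly increasing on $[0,\infty)$. Hence
\[
\rho(Y\pm Z)\leq\rho(Y)+\rho(Z),\qquad \lim_{t\to0}\rho(tY)=0,
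\]
and $\varphi$ is strictly increasing, because $\bP(X_1\neq0)>0$. Self-similarity gives
\[
\rho(tX_n)=\varphi(tb(n)),\qquad n\in\bN,\ t\geq0.
\]
In particular $\varphi(b(mn))=\rho(X_{mn})=\rho(b(m)X_n)=\varphi(b(m)b(n))$, so that $b(mn)=b(m)b(n)$ and $b(1)=1$. We treat unbounded and bounded $b$ in turn.

\begin{proposition}\label{p:large}
If $b(a)>1$ for some $a\in\bN$, then $b$ is of type (III).
\end{proposition}

\begin{proof}
Fix an integer $q\geq2$ and a real number $s$ with $0<s<\log_a b(a)$. The ratio $b(n)/n^s$ is unbounded along the powers of $a$. Therefore infinitely many $n$ are \emph{records}, meaning that
\[
b(m)/m^s\leq b(n)/n^s\qquad\text{for all }1\leq m\leq n.
\]
Let $n\geq q$ be a record. The choice $m=1$ gives $b(n)\geq n^s$, and the choice $m=\lfloor n/q\rfloor$ gives
\[
\frac{b(qm)}{b(n)}\leq b(q)\left(\frac mn\right)^s\leq\frac{b(q)}{q^s}.
\]
For the latter $m$, the variable $X_n$ is the sum of $X_{qm}$ and fewer than $q$ increments, each distributed as one of $D_1,\dots,D_\tau$. Dividing this sum by $b(n)$ and applying $\rho$, we get
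\begin{equation}\label{e:large}
\varphi(1)\leq\varphi\left(\frac{b(q)}{q^s}\right)+q\max_{1\leq i\leq\tau}\rho\left(\frac{D_i}{b(n)}\right).
\end{equation}
The last term tends to $0$ as $n\to\infty$ through the records, so $b(q)\geq q^s$. Letting $s\uparrow\log_a b(a)$ yields $\log_q b(q)\geq\log_a b(a)$. In particular $b(q)>1$, so $a$ and $q$ may be interchanged. Thus $\log_q b(q)=\log_a b(a)>0$ for every $q\geq2$.
\end{proof}

\begin{proposition}\label{p:small}
If $b\leq1$ on $\bN$ and $b(p)<1$ for a prime $p$, then $b(a)=1$ whenever $p\nmid a$.
\end{proposition}

\begin{proof}
Since $\rho(X_0)=\rho(b(p)^jX_0)\to0$ as $j\to\infty$, we have $X_0=0$ and $D_1=X_1$ almost surely. Since $b\leq1$, we have $b(n)\leq b(d)$ whenever $d\mid n$. For $j\in\bN$ put $\ee_j=\varphi(b(p)^j)$. Then $\ee_j\to0$, and for $n\in\bN$,
\begin{equation}\label{e:small}
|\varphi(b(n))-\rho(D_n)|\leq\rho(X_{n-1})\leq\ee_j
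\qquad\text{if } n\equiv1\pmod{p^j}.
\end{equation}

First let $u\in\bN$ be coprime to $p\tau$. For each $j$, some positive multiple $n$ of $u$ satisfies $n\equiv1\pmod{p^j\tau}$. Then $D_n\dd X_1$, and \eqref{e:small} gives
\[
\varphi(b(u))\geq\varphi(b(n))\geq\varphi(1)-\ee_j.
\]
Letting $j\to\infty$ shows that $b(u)=1$.

Now let $p\nmid a$. For each $j$, the Chinese remainder theorem provides $u\in\bN$, coprime to $p\tau$, with $au\equiv1\pmod{p^j}$. As $b(au)=b(a)$, \eqref{e:small} places $\varphi(b(a))$ within $\ee_j$ of the finite set $\{\rho(D_1),\dots,\rho(D_\tau)\}$. Hence $\varphi(b(a))$ belongs to this set. The same holds for every power of $a$, so $b(a)^k$, $k\in\bN$, takes only finitely many values. This forces $b(a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
If $b$ exceeds $1$ somewhere, Proposition \ref{p:large} gives (III). Otherwise, either $b\equiv1$ or $b(p)<1$ for some prime $p$. In the latter case Proposition \ref{p:small} shows that $p$ is unique and gives (II) with $H=-\log_p b(p)$. The converse is supplied by Examples \ref{x:one}--\ref{x:three} below.
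\end{proof}

\begin{remark}
Definition \ref{d:csi} is the hypothesis stated in \cite{sz}. The proofs of Corollaries 3.6 and 3.7 there also use that the law of $X_{n+m}-X_n$ is $\tau$-periodic in $n$ for every lag $m$. This is automatic for dt-ss-si processes, but it does not follow from Definition \ref{d:csi}. For instance, let $X_0=0$, let $D_n$, $n\neq3$, be independent standard normal variables, and set $D_3=(D_1-D_2)/\sqrt2$. Each $X_n$ is centered normal with variance $n$, so $\mathbf X$ is dt-ss-csi($1$). However, $X_2-X_0$ and $X_3-X_1$ have variances $2$ and $2-\sqrt2$. The proof above needs the lag $m=1$ only.
\end{remark}

\begin{remark}
The order of the real line, on which quantiles depend, plays no role for the values of $\mathbf X$. With $|Y|$ read as a norm, the same proof applies to processes in any separable Banach space.
\end{remark}

\section{Examples of dt-ss-si processes of the three types}

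The law of a centered Gaussian process with $X_0=0$ is determined by the numbers $\bE((X_n-X_m)^2)$. Suppose that
\begin{equation}\label{e:gauss}
\bE((X_n-X_m)^2)=C\,b(n-m)^2,\qquad n>m\geq0,
\end{equation}
where $C>0$ and $b:\bN\to(0,\infty)$ is completely multiplicative. For $a,k\in\bN$, the processes $\{X_{an}/b(a)\}_{n\in\bN_0}$ and $\{X_{n+k}-X_k\}_{n\in\bN_0}$ also satisfy \eqref{e:gauss}, so they have the law of $\mathbf X$. Thus $\mathbf X$ is dt-ss-si with scaling function $b$.

\begin{example}[Type I]\label{x:one}
A sequence of independent standard normal variables is dt-ss-si with $b\equiv1$.
\end{example}

\begin{example}[Type II]\label{x:two}
We take the Gaussian case of \cite[Example 4.1]{sz}. Let $Z_{k,r}$, for $k\in\bN_0$ and $r\in\bZ/p^{k+1}\bZ$, be independent standard normal variables, and define
\[
X_n=\sum_{k=0}^\infty p^{-kH}\left(Z_{k,\,n\bmod p^{k+1}}-Z_{k,0}\right),
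\]
a series converging in $L^2$. If $|n-m|_p=p^{-v}$, exactly the terms with $k<v$ cancel in $X_n-X_m$. Therefore $\bE((X_n-X_m)^2)=2\sum_{k\geq v}p^{-2kH}$, which is \eqref{e:gauss} with $b(n)=|n|_p^H$.
\end{example}

\begin{example}[Type III]\label{x:three}
We use two standard existence results; see \cite{sam}. For $0<H<1$, fractional Brownian motion is a centered Gaussian process with $B(0)=0$ and $\bE((B(t)-B(s))^2)=|t-s|^{2H}$. Its restriction to $\bN_0$ satisfies \eqref{e:gauss} with $b(n)=n^H$. For $H\geq1$, the function $\exp(-|\theta|^{1/H})$ is the characteristic function of a symmetric stable law. Let $X_0=0$, and let the $D_n$ be independent with this law. Sums over disjoint blocks of $n$ increments are independent copies of $n^HD_1$, so again $\mathbf X$ is dt-ss-si with $b(n)=n^H$.
\end{example}

In each example $X_1$ is non-constant. This completes the proof of Theorem \ref{t:class}.

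\section{Spectral representation}

Fix a prime $p$ and $H>0$, and write $e(x)=e^{2\pi ix}$. Let $\Lambda_M=\{\ell/p^M:0<\ell<p^M\}$ and $\Lambda=\bigcup_{M}\Lambda_M$, with arithmetic modulo $1$. A sum over $\Lambda$ means the $L^2$ limit of the sums over $\Lambda_M$. The next result is Theorem 5.1 of \cite{sz}, where $A_{\ell/p^m}$ is written $A^{(m)}_\ell$.

\begin{theorem}\label{t:spec}
A process $\mathbf X$ with $\bE(X_1^2)<\infty$ is dt-ss-si with scaling function $|n|_p^H$ if and only if
\begin{equation}\label{e:spec}
X_n=\sum_{\lambda\in\Lambda}A_\lambda\left(e(n\lambda)-1\right),\qquad n\in\bN_0,
\end{equation}
for an orthogonal family $\{A_\lambda\}_{\lambda\in\Lambda}$ in complex $L^2$ such that, jointly in $\lambda\in\Lambda$,
\begin{enumerate}
\item $\{A_\lambda\}\dd\{e(\lambda)A_\lambda\}$;
\item $\{A_\lambda\}\dd\{A_{q\lambda}\}$ for every prime $q\neq p$;
\item $\{p^{-H}A_\lambda\}\dd\{\sum_{\mu:\,p\mu=\lambda}A_\mu\}$.
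\end{enumerate}
\end{theorem}

The proof in \cite{sz} rests on the theory of almost periodic functions. We instead average over residue classes in the $p$-adic integers $\bZ_p$. The extension of these processes to $p$-adic time appears in \cite{szb}.

\begin{proof}
Suppose that \eqref{e:spec} holds, and let $q\neq p$ be prime. Multiplication by $q$ permutes each $\Lambda_M$, and multiplication by $p$ maps $\Lambda_{M+1}$ onto $\Lambda_M\cup\{0\}$. Substitution in the partial sums therefore shows that the processes
\begin{equation}\label{e:proc}
\{X_{n+1}-X_1\},\qquad\{X_{qn}\},\qquad\{p^HX_{pn}\}
\end{equation}
have expansions of the form \eqref{e:spec}, with respective coefficients
\begin{equation}\label{e:coef}
\{e(\lambda)A_\lambda\},\qquad\{A_{q^{-1}\lambda}\},\qquad
\Big\{p^H\sum_{\mu:\,p\mu=\lambda}A_\mu\Big\}.
\end{equation}
Conditions (1)--(3) say that the families \eqref{e:coef} have the law of $\{A_\lambda\}$. Since $X_0=0$, the required dt-ss-si property says that the processes \eqref{e:proc} have the law of $\mathbf X$. The law of the coefficients determines the law of the process, which proves sufficiency.

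Conversely, let $\mathbf X$ be dt-ss-si with scaling function $|n|_p^H$. Then $X_0\dd p^{-H}X_0$, so $X_0=0$, and $\|X_n-X_m\|_2=|n-m|_p^H\|X_1\|_2$. Hence $n\mapsto X_n$ extends to a continuous map from $\bZ_p$ to $L^2$ obeying the same identity. With $dt$ the Haar probability measure on $\bZ_p$, set
\[
A_\lambda=\int_{\bZ_p}X_t\,e(-t\lambda)\,dt,\qquad\lambda\in\Lambda\cup\{0\},
\]
where $e(t\lambda)$, for $\lambda\in\Lambda_M\cup\{0\}$, is computed from $t$ modulo $p^M$. Summing a finite geometric series gives
\[
A_0+\sum_{\lambda\in\Lambda_M}A_\lambda e(n\lambda)=p^M\int_{n+p^M\bZ_p}X_t\,dt,
\]
and this average lies within $p^{-MH}\|X_1\|_2$ of $X_n$. Subtracting the case $n=0$ proves \eqref{e:spec}, with convergence uniform in $n$. The expansions of the processes \eqref{e:proc} then converge uniformly too.

In any uniformly convergent expansion $Y_n=\sum_{\lambda\in\Lambda} B_\lambda(e(n\lambda)-1)$, termwise averaging gives
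\[
B_\lambda=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}Y_n\,e(-n\lambda)\quad\text{in }L^2.
\]
So the law of the process determines the joint law of the coefficients, and (1)--(3) follow. Finally, (1) gives $\bE(A_\lambda\overline{A_\mu})=e(\lambda-\mu)\,\bE(A_\lambda\overline{A_\mu})$, so this expectation vanishes for $\lambda\neq\mu$.
\end{proof}

\end{document}
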